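# A short proof of the double-functorial representation of regular hyperdoctrines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Siqueira showed that regular hyperdoctrines correspond to lax symmetric monoidal double functors from spans to quintets whose laxators are companion commuters. We give a short, self-contained proof. Four equations define the double functor, and every coherence axiom follows by cancelling one universal 2-cell. Read backwards, the equations prove the converse, without the original strictness hypothesis.

## 1. Introduction

We prove the following theorem. The terms are recalled in §2.

**Theorem.** *Let $\mathfrak C=(\mathsf C,L,R)$ be an adequate triple with finite products, and let $\mathcal K$ be a symmetric monoidal 2-category.*

*(a) Suppose $L$ contains the product projections. Then every $\mathfrak C$-regular $\mathcal K$-hyperdoctrine extends to a lax symmetric monoidal pseudo double functor $\mathbb S\mathrm{pan}(\mathfrak C)^{\mathrm{op}}\to\mathbb Q\mathrm t(\mathcal K)$ whose laxators are companion commuter transformations.*

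*(b) Suppose $L$ contains the diagonals. Then the tight part of every such pseudo double functor is a $\mathfrak C$-regular $\mathcal K$-hyperdoctrine.*

Siqueira's theorem [S, Theorem 4.7] is part (a), together with part (b) for strict double functors. He calls the triple *cartesian*, and uses this to mean in particular that $L$ contains the projections; see the proof of [S, Lemma 3.4]. We make this hypothesis explicit because (a) is false without it (§6).

**Previous work.** The link between spans and the Beck–Chevalley condition is due to Hermida [H] and Dawson–Paré–Pronk [DPP1]. Its double-categorical form, without monoidal structure, is in [DPP2]; see also Niefield [N]. For indexed monoidal categories, the Frobenius law is known to be equivalent to a condition on the external product [PS, §3]. Lax monoidal extension theorems for $(\infty,2)$-categories of spans are proved in [CLL, CKN] using parametrized and internal higher category theory.

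The only proof of the theorem itself that I know is Siqueira's. It builds a 2-category of existential structures and a cartesian 2-functor out of it, checking coherence in an appendix of string-diagram calculations with mates. It then transports pseudomonoids, compares internal and external monoidal structures, and treats the Frobenius law by two more string-diagram calculations.

**What is new.** We never expand a structure cell as a pasting of units and counits. We specify each one by its composite with a single universal 2-cell. This has three consequences.

- All coherence, monoidal and non-monoidal, reduces to a nine-row table of identities, checked without counits, triangle identities or Beck–Chevalley cells (§3).
- Both directions share the same two short lemmas (§4).
- The converse holds for all pseudo double functors (§5).

No auxiliary 2-category, string diagram or cited theorem is used. The technique of deriving coherence from a universal property is standard. Our universal cell is a cartesian square in the sense of Shulman [Sh], and Lemma 4 adapts the equivalence in [PS, §3].

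## 2. Definitions

These are the definitions of [S], unpacked. In $\mathcal K$, juxtaposition denotes composition of 1-cells and whiskering, and $\cdot$ denotes vertical composition of 2-cells. The tensor of $\mathcal K$ is a 2-functor, and its constraints are 2-natural isomorphisms.

### Hyperdoctrines

An *adequate triple* is a category $\mathsf C$ with two classes of maps $L,R$, each containing the identities and closed under composition. It is required that any $b\in R$ and $c\in L$ with a common codomain have a pullback $bp=cq$, and that $p\in L$ and $q\in R$. These squares are the *$\mathfrak C$-pullbacks*. The triple *has finite products* if $\mathsf C$ does and $L,R$ are closed under $\times$.

Let $P:\mathsf C^{\mathrm{op}}\to\mathcal K$ be a lax symmetric monoidal functor, with laxators $m:PA\otimes PB\to P(A\times B)$ and $m_0:I\to P\mathbf 1$. As in [S], its axioms hold strictly. Write $f^*=Pf$. For 1-cells or 2-cells $x,y$ landing in $PA,PB$, put
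$$x\boxtimes y=m(x\otimes y),\qquad\text{and, if }A=B,\qquad x\wedge y=\Delta^*(x\boxtimes y).$$
Thus $\wedge$ is the tensor product of the fibre. Naturality of $m$ gives
$$f^*x\boxtimes g^*y=(f\times g)^*(x\boxtimes y),\qquad f^*x\wedge f^*y=f^*(x\wedge y),\qquad x\boxtimes y=\pi_1^*x\wedge\pi_2^*y.\tag{1}$$
Write $\sigma$ for an associator, unitor or symmetry of $\mathsf C^{\mathrm{op}}$, and $s$ for the corresponding constraint of $\mathcal K$. The monoidal axioms for $P$ and the 2-naturality of $s$ give
$$\begin{aligned}
\sigma^*((x\boxtimes y)\boxtimes z)&=(x\boxtimes(y\boxtimes z))s, &\qquad \sigma^*(m_0\boxtimes x)&=xs,\\
\sigma^*(x\boxtimes y)&=(y\boxtimes x)s, & \sigma^*(x\boxtimes m_0)&=xs.
\end{aligned}\tag{2}$$

Say that $P$ *has adjoints* if each $f^*$ with $f\in R$ has a left adjoint $f_!$, with unit $\eta_f$. Such a $P$ is a *$\mathfrak C$-regular $\mathcal K$-hyperdoctrine* if it satisfies two conditions.

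- *Beck–Chevalley.* For each $\mathfrak C$-pullback $bp=cq$, the transpose $q_!p^*\Rightarrow c^*b_!$ of $p^*\eta_b$ is invertible.
- *Frobenius.* For each $f\in R$, the transpose $f_!(f^*\wedge 1)\Rightarrow 1\wedge f_!$ of $f^*\wedge\eta_f$ is invertible.

The Frobenius cell as displayed in [S] contains an additional unit and counit, which cancel by a triangle identity.

### The two double categories

We write a square as $\theta:F\to F'$, from its top loose arrow to its bottom one. Its *sides* are its left and right tight arrows. We write $\circ$ for stacking squares, $\odot$ for loose composition in diagrammatic order, and $e$ for loose identities.

In $\mathbb Q=\mathbb Q\mathrm t(\mathcal K)$, both kinds of arrow are the 1-cells of $\mathcal K$. A square $\theta:F\to F'$ with sides $k,l$ is a 2-cell $F'k\Rightarrow lF$. If $\theta'$ has right side $l'$, and $\phi:G\to G'$, then
$$\theta'\circ\theta=(l'\theta)\cdot(\theta'k),\qquad \theta\odot\phi=(\phi F)\cdot(G'\theta).\tag{3}$$
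This double category is strict. Its tensor is that of $\mathcal K$, and its constraint squares $s$ are identity 2-cells.

Every tight arrow of $\mathbb Q$ is its own companion, with identity 2-cells as binding squares. Hence a square is a *companion commuter* [P] exactly when it is invertible as a 2-cell. For squares of $\mathbb Q$, "invertible" will always have this meaning.

In $\mathbb S=\mathbb S\mathrm{pan}(\mathfrak C)^{\mathrm{op}}$, the tight category is $\mathsf C^{\mathrm{op}}$. A loose arrow is a span
$$S=(a,b)=(A\xleftarrow{a}X\xrightarrow{b}B),\qquad a\in L,\ b\in R.$$
A square $\alpha=[f,h,g]:S\to S'$ is a map of spans from $S'$ to $S$, so $ah=fa'$ and $bh=gb'$. We call $h$ its *apex map*.

For $T=(c,d)$ starting at $B$, we have $S\odot T=(ap,dq)$, where $bp=cq$ is a chosen pullback. As in [S], pullbacks along identities are chosen trivially, so $e\odot S=S=S\odot e$. The tensor is the componentwise product. The associator $\mathfrak a$ of $\odot$ and the interchanger
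$$\xi:(S\times\bar S)\odot(T\times\bar T)\to(S\odot T)\times(\bar S\odot\bar T)$$
are the canonical comparisons of limits. The letters $a,b,c,d,p,q,h$ keep these meanings, with primes and bars as needed.

### Monoidal double functors

A *lax symmetric monoidal pseudo double functor* $Q:\mathbb S\to\mathbb Q$ has a *tight part* $(P,m,m_0)$, which is a lax symmetric monoidal functor as above. It also has:

- 1-cells $QS:PA\to PB$, and squares $Q\alpha:QS\to QS'$ with sides $f^*,g^*$;
- invertible squares $\iota:e_{PA}\to Qe_A$ and $\gamma:QS\odot QT\to Q(S\odot T)$ with identity sides;
- squares $\mu:QS\otimes Q\bar S\to Q(S\times\bar S)$ with sides $m,m$.

Put $\mu_0=\iota\circ e_{m_0}$. The axioms are:

- **(A1)** $Q1=1$ and $Q(\alpha'\circ\alpha)=Q\alpha'\circ Q\alpha$.
- **(A2)** $Qe_f\circ\iota=\iota\circ e_{Pf}$.
- **(A3)** $Q(\alpha\odot\beta)\circ\gamma=\gamma\circ(Q\alpha\odot Q\beta)$.
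- **(A4)** $\gamma\circ(\iota\odot1)=1$ and $\gamma\circ(1\odot\iota)=1$.
- **(A5)** $Q\mathfrak a\circ\gamma\circ(\gamma\odot1)=\gamma\circ(1\odot\gamma)$.
- **(A6)** $Q(\alpha\times\bar\alpha)\circ\mu=\mu\circ(Q\alpha\otimes Q\bar\alpha)$.
- **(A7)** $\iota\circ e_m=\mu\circ(\iota\otimes\iota)$.
- **(A8)** $Q\xi\circ\gamma\circ(\mu\odot\mu)=\mu\circ(\gamma\otimes\gamma)$.
- **(A9)** The lax symmetric monoidal laws:

$$\begin{aligned}
Q\sigma\circ\mu\circ(\mu\otimes1)&=\mu\circ(1\otimes\mu)\circ s, &\qquad Q\sigma\circ\mu\circ(\mu_0\otimes1)&=s,\\
Q\sigma\circ\mu&=\mu\circ s, & Q\sigma\circ\mu\circ(1\otimes\mu_0)&=s.
\end{aligned}$$

Axioms (A1)–(A5) say that $Q$ is a pseudo double functor, and (A6)–(A8) say that $\mu$ is a tight transformation.

The unit laxator needs no further data. Its unit axiom forces its only square to be $\mu_0$, and its composition axiom then follows from (A4). Since $\mu_0$ is invertible, **the laxators are companion commuter transformations exactly when every $\mu$ is invertible.**

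## 3. The extension and its coherence

In §§3–4, $P$ is any lax symmetric monoidal functor that has adjoints.

A *cocone* is a square $u:F\to e_{PX}$ of $\mathbb Q$. If $u,v$ are cocones, then so are
$$h^*u=e_{Ph}\circ u,\qquad u\boxtimes v=e_m\circ(u\otimes v),\qquad u\odot v,$$
whenever these are defined. By (3), the first two agree with our earlier notation for 2-cells. So (1) and (2) apply to cocones.

The interchange law and the 2-functoriality of $\otimes$ give
$$h^*(u\odot v)=h^*u\odot h^*v,\qquad (u\odot v)\boxtimes(\bar u\odot\bar v)=(u\boxtimes\bar u)\odot(v\boxtimes\bar v).\tag{4}$$
Likewise, all three operations commute with precomposition:
$$\begin{gathered}
(h^*u)\circ\theta=h^*(u\circ\theta),\qquad (u\odot v)\circ(\theta\odot\phi)=(u\circ\theta)\odot(v\circ\phi),\\
(u\boxtimes v)\circ(\theta\otimes\phi)=(u\circ\theta)\boxtimes(v\circ\phi).
\end{gathered}\tag{5}$$

For a span $S=(a,b)$ with apex $X$, define
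$$QS=b_!a^*,\qquad u_S=\eta_b\,a^*:\ a^*\Rightarrow b^*\,QS.$$
Then $u_S:QS\to e_{PX}$ is a cocone with sides $a^*,b^*$.

**Lemma 1.** *Every cocone $F\to e_{PX}$ with sides $a^*k,\ b^*l$ equals $u_S\circ\theta$ for a unique square $\theta:F\to QS$ with sides $k,l$.*

*Proof.* By (3), $u_S\circ\theta=(b^*\theta)\cdot(\eta_b\,a^*k)$. This is the adjunction bijection between 2-cells $b_!a^*k\Rightarrow lF$ and 2-cells $a^*k\Rightarrow b^*lF$. ∎

By Lemma 1, there are unique squares $Q\alpha,\iota,\gamma,\mu$, with the sides prescribed in §2, such that
$$u_{S'}\circ Q\alpha=h^*u_S,\tag{D1}$$
$$u_{e_A}\circ\iota=1,\tag{D2}$$
$$u_{S\odot T}\circ\gamma=p^*u_S\odot q^*u_T,\tag{D3}$$
$$u_{S\times\bar S}\circ\mu=u_S\boxtimes u_{\bar S}.\tag{D4}$$
The cocones on the right are defined and have the required sides. For (D1) this is because $\alpha$ is a map of spans, for (D3) because $bp=cq$, and for (D4) because $m$ is natural.

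**Proposition 2.** *These data satisfy (A1)–(A9).*

*Proof.* Each axiom equates two squares with bottom $QW$, for some span $W$. They have the same top, and the same sides by the axioms for $P$. By Lemma 1 it suffices to compare their composites with $u_W$. We compute these by substituting (D1)–(D4) and using (5).

Here is the longest case, the left side of (A8). Let $h$ be the apex map of $\xi$, and let $p_0,q_0$ be the pullback projections for $(S\times\bar S)\odot(T\times\bar T)$. Then $p_0h=p\times\bar p$ and $q_0h=q\times\bar q$, so
$$\begin{aligned}
u_W\circ Q\xi\circ\gamma\circ(\mu\odot\mu)
&=h^*\big(p_0^*u_{S\times\bar S}\odot q_0^*u_{T\times\bar T}\big)\circ(\mu\odot\mu)\\
&=(p\times\bar p)^*(u_S\boxtimes u_{\bar S})\odot(q\times\bar q)^*(u_T\boxtimes u_{\bar T})\\
&=(p^*u_S\boxtimes\bar p^*u_{\bar S})\odot(q^*u_T\boxtimes\bar q^*u_{\bar T}).
\end{aligned}$$

The table gives all the cases. In (A3), $h,j,n$ are the apex maps of $\alpha,\beta,\alpha\odot\beta$. In (A5), $h$ is the apex map of $\mathfrak a$, and $r_i,r_i'$ are the three projections from the apexes of $(S\odot T)\odot U$ and $S\odot(T\odot U)$.

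| Axiom | $u_W\circ{}$ left side | $u_W\circ{}$ right side | Equal by |
|---|---|---|---|
| A1 | $1^*u_S$; $\ (hh')^*u_S$ | $u_S$; $\ h'^*h^*u_S$ | functoriality of $P$ |
| A2 | $f^*1$ | $e_{Pf}$ | definition |
| A3 | $n^*(p^*u_S\odot q^*u_T)$ | $p'^*h^*u_S\odot q'^*j^*u_T$ | (4), $pn=hp'$, $qn=jq'$ |
| A4 | $e_{Pa}\odot u_S$; $\ u_S\odot e_{Pb}$ | $u_S$ | unit laws of $\mathbb Q$ |
| A5 | $h^*(r_1^*u_S\odot r_2^*u_T\odot r_3^*u_U)$ | $r_1'^*u_S\odot r_2'^*u_T\odot r_3'^*u_U$ | (4), $r_ih=r_i'$ |
| A6 | $(h\times\bar h)^*(u_S\boxtimes u_{\bar S})$ | $h^*u_S\boxtimes\bar h^*u_{\bar S}$ | (1) |
| A7 | $e_m$ | $1\boxtimes1$ | definition |
| A8 | computed above | $(p^*u_S\odot q^*u_T)\boxtimes(\bar p^*u_{\bar S}\odot\bar q^*u_{\bar T})$ | (4) |
| A9 | the left sides of (2) | the right sides of (2) | (2) |

In the last row, $x,y,z$ are the cocones $u$ of the spans involved, and we use $u_{e_{\mathbf 1}}\circ\mu_0=e_{m_0}$. ∎

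It remains to decide when $\iota$, $\gamma$ and $\mu$ are invertible.

## 4. Invertibility

Call a 2-cell $u:x\Rightarrow f^*y$ *$f$-universal* if, for every $z$, the map $\theta\mapsto(f^*\theta)\cdot u$ is a bijection from 2-cells $y\Rightarrow z$ to 2-cells $x\Rightarrow f^*z$. The 1-cell $y$ is part of the data.

For $f\in R$, this says that the transpose $f_!x\Rightarrow y$ is invertible. For $f=1$, it says that $u$ is invertible. Three facts are immediate.

- **(U1)** If $u$ is $f$-universal, then $(f^*\theta)\cdot u$ is $f$-universal if and only if $\theta$ is invertible. So for $f\in R$, the $f$-universal cells are exactly the cells $(f^*\theta)\cdot(\eta_fx)$ with $\theta$ invertible. In particular, they are closed under whiskering $u\mapsto uk$.
- **(U2)** If $u:x\Rightarrow f^*y$ is $f$-universal and $v:y\Rightarrow g^*z$ is $g$-universal, then $(f^*v)\cdot u$ is $gf$-universal.
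- **(U3)** If $u$ is $f$-universal and $fi=jf'$ with $i,j$ isomorphisms, then $i^*u:i^*x\Rightarrow f'^*(j^*y)$ is $f'$-universal.

Consider three conditions. In them, $f,g$ range over $R$, and $u:x\Rightarrow f^*y$ and $v:\bar x\Rightarrow g^*\bar y$ range over universal cells.

- **(BC)** For each $\mathfrak C$-pullback $fp=cq$, the cell $p^*u:p^*x\Rightarrow q^*(c^*y)$ is $q$-universal.
- **(F)** For each 1-cell $z$ into $P(\operatorname{cod}f)$, the cell $f^*z\wedge u:f^*z\wedge x\Rightarrow f^*(z\wedge y)$ is $f$-universal.
- **(E)** The cell $u\boxtimes v:x\boxtimes\bar x\Rightarrow(f\times g)^*(y\boxtimes\bar y)$ is $(f\times g)$-universal.

By (U1) and (1), each condition holds as soon as it holds when $u$ and $v$ are units of the adjunctions. Hence (BC) is the Beck–Chevalley condition and (F) is the Frobenius law.

**Lemma 3.** *Suppose given any 1-cells $QS$, any $b$-universal cells $u_S:a^*\Rightarrow b^*\,QS$, and squares $\gamma,\mu$ satisfying (D3) and (D4). Then all $\gamma$ are invertible if and only if (BC) holds, and all $\mu$ are invertible if and only if (E) holds.*

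*Proof.* By (3), the two equations read
$$((dq)^*\gamma)\cdot u_{S\odot T}=(q^*u_T\,QS)\cdot(p^*u_S),\qquad ((b\times\bar b)^*\mu)\cdot(u_{S\times\bar S}\,m)=u_S\boxtimes u_{\bar S}.$$
By (U1), $\gamma$ or $\mu$ is invertible exactly when the corresponding right side is universal. For $\gamma$, this follows from (BC) and (U2). For $\mu$, it follows from (E).

For the converses, take $S=(1,f)$, $T=(c,1)$ and $\bar S=(1,g)$. Then $u_S$ and $u_{\bar S}$ are units of adjunctions, and $u_T$ is invertible. So invertibility of $\mu$ gives (E). Invertibility of $\gamma$ gives (BC) for the chosen pullback of $f$ and $c$, and hence for every pullback by (U3). ∎

**Lemma 4.** *Assume (BC).*

*(i) If $L$ contains the projections, then (F) implies (E).*

*(ii) If $L$ contains the diagonals, then (E) implies (F).*

*Proof.* Let $f:A\to B$ lie in $R$, and let $u:x\Rightarrow f^*y$ be $f$-universal.

(i) Let $z$ be a 1-cell into $PC$. The map $1_C\times f$ is the pullback of $f$ along $\pi_2:C\times B\to B$. So $\pi_2^*u$ is $(1\times f)$-universal by (BC). By (F), so is
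$$(1\times f)^*\pi_1^*z\wedge\pi_2^*u=z\boxtimes u.$$
By (2), (U3) and (U1), the cell $u\boxtimes z=\sigma^*(z\boxtimes u)s^{-1}$ is then $(f\times1)$-universal. Finally, if $v:\bar x\Rightarrow g^*\bar y$ is $g$-universal, then
$$u\boxtimes v=\big((f\times1)^*(y\boxtimes v)\big)\cdot(u\boxtimes\bar x)$$
is $(f\times g)$-universal by (U2).

(ii) Let $z$ be a 1-cell into $PB$. Its identity 2-cell is $1_B$-universal, so $z\boxtimes u$ is $(1_B\times f)$-universal by (E). The square
$$(1_B\times f)\,\langle f,1_A\rangle=\Delta_B\,f$$
is a $\mathfrak C$-pullback. By (BC), the cell $\langle f,1_A\rangle^*(z\boxtimes u)=f^*z\wedge u$ is $f$-universal. ∎

## 5. Proof of the theorem

**(a)** Let $P$ be a regular hyperdoctrine. The data of §3 extend $(P,m,m_0)$, and they satisfy (A1)–(A9) by Proposition 2. Each $u_S$ is $b$-universal. In particular $u_{e_A}$ is invertible, so $\iota$ is invertible by (D2). Condition (BC) holds by hypothesis, and (E) holds by Lemma 4(i). By Lemma 3, all $\gamma$ and $\mu$ are invertible. ∎

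**(b)** Let $Q$ be a lax symmetric monoidal pseudo double functor with tight part $P$ and with every $\mu$ invertible. We will produce cells $u_S$ to which Lemma 3 applies.

Replace each $Qe_A$ by $e_{PA}$, and conjugate the structure squares by $\iota$. This changes neither the tight part nor the invertibility of $\mu$, so we may assume $\iota=1$. Then (A2), (A4) and (A7) give
$$Qe_f=e_{Pf},\qquad \gamma_{e,S}=\gamma_{S,e}=1,\qquad \mu_{e,e}=e_m.$$

*The equations.* Each span $S=(a,b)$ with apex $X$ has a tautological square $\tau_S=[a,1,b]:S\to e_X$. Put $u_S=Q\tau_S$. Comparing components shows that
$$\tau_{S\odot T}=(e_p\circ\tau_S)\odot(e_q\circ\tau_T),\qquad \tau_{S\times\bar S}=\tau_S\times\tau_{\bar S}.$$
Applying $Q$ and using (A3) and (A6) gives (D3) and (D4).

*Universality.* The first two cases below are the usual argument that double functors preserve conjoints and companions (compare [DPP2]).

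For $S=(1,b)$, let $\kappa=[b,b,1]:e_B\to S$. Then $\tau_S\circ\kappa=e_b$ and $\tau_S\odot\kappa=1_S$. Apply $Q$, and write $F=QS$ and $\varepsilon=Q\kappa$. By (A1), (A3) and (3),
$$(b^*\varepsilon)\cdot(u_S\,b^*)=1,\qquad(\varepsilon F)\cdot(Fu_S)=1.$$
So $F\dashv b^*$ with unit $u_S$. In particular, $P$ has adjoints.

For $S=(a,1)$, let $\kappa=[1,a,a]:e_A\to S$. Then $\tau_S\circ\kappa=e_a$ and $\kappa\odot\tau_S=1_S$. Applying $Q$ gives $Q\kappa\cdot u_S=1$ and $u_S\cdot Q\kappa=1$. So $u_S$ is invertible.

A general span is $S=(a,1)\odot(1,b)$, and (D3) reads
$$(b^*\gamma)\cdot u_S=\big(u_{(1,b)}\,Q(a,1)\big)\cdot u_{(a,1)}.$$
The right side is $b$-universal by the two cases above, (U1) and (U2). Since $\gamma$ is invertible, $u_S$ is $b$-universal.

*Conclusion.* Lemma 3 gives (BC) and (E), and Lemma 4(ii) gives (F). So $P$ is a regular hyperdoctrine. ∎

## 6. The projections are needed

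Let $\mathsf C$ be the poset $\{0<1\}$, with products given by minima. Let $L$ consist of the identities, and let $R$ consist of all maps. This is an adequate triple with finite products.

Take $\mathcal K=\mathsf{Pos}$, $P0=\{\bot<\top\}$ and $P1=\{\top\}$. Let reindexing preserve $\top$, and let the monoidal structure be given by meets. The unique map $P0\to P1$ is left adjoint to reindexing. Beck–Chevalley is trivial because $L$ contains only identities. The only nontrivial instance of Frobenius is an equation in the singleton $P1$. So $P$ is a regular hyperdoctrine.

Let $Q$ be any extension of $P$, and let $T$ be the span $0\leftarrow0\to1$. Then $e_0\times T=e_0$, the map $Qe_0$ is the identity, and $QT$ is constant at $\top$. Hence $\mu_{e_0,T}$ is the inequality $x\wedge y\le x$ for $x,y\in P0$. It is strict at $x=\top$, $y=\bot$, so it is not a companion commuter.

Thus "cartesian" in [S, Theorem 4.7] has to be read as it is used in the proof there, with the projections belonging to $L$.
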